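\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Kbar}{\overline{K}}

\begin{document}

\title[Del Pezzo surfaces of degree two over finite fields]{An elementary proof of unirationality for \\ del Pezzo surfaces of degree two over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salgado, Testa and V\'arilly-Alvarado proved, with the help of a computer, that del Pezzo surfaces of degree two over finite fields are unirational, leaving three explicit surfaces undecided. We give a short proof that can be checked by hand. Rational curves are obtained from explicit substitutions, and the three surfaces emerge as the only ones to which none of the substitutions applies.
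\end{abstract}

\maketitle

\section{Introduction}

We call a variety $X$ over a field $k$ \emph{unirational} when some projective space $\bP^m_k$ admits a dominant rational map to $X$ over $k$. For del Pezzo surfaces of degree at least three, one rational point is enough for this, by results of Segre, Manin~\cite{M} and Koll\'ar~\cite{K02}. In degree two, where the surfaces are quartics in the weighted projective space $\bP(1,1,1,2)$, Manin's construction requires a sufficiently general rational point, and over a small finite field there may be none. Salgado, Testa and V\'arilly-Alvarado nevertheless established the following result~\cite[Theorem~1.1]{STVA}.

\begin{theorem} \label{thm:main}
A del Pezzo surface of degree two over a finite field is unirational, provided that it is not isomorphic to one of the surfaces
\[
\begin{array}{lrcl}
X_1/\bF_3 \colon & -w^2 & = & (x^2 + y^2)^2 + y^3z - yz^3, \\[3pt]
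X_2/\bF_3 \colon & -w^2 & = & x^4 + y^3z - yz^3 , \\[3pt]
X_3/\bF_9 \colon & \nu w^2 & = & x^4 + y^4 + z^4 \qquad (\nu \in \bF_9 \textup{ not a square}).
\end{array}
\]
\end{theorem}

\begin{remark}
Festi and van Luijk~\cite{FvL} later wrote down a rational curve on each $X_i$, so these surfaces are unirational too (cf.\ Theorem~\ref{thm:criterion}). We do not use their curves.
\end{remark}

The proof in~\cite{STVA} combines the Lefschetz trace formula, the character table of $W(E_7)$, the St\"ohr--Voloch bound and the unirationality of surfaces of higher degree. It ends with a computer enumeration over the fields with at most five elements. Our purpose is to give a proof that needs none of these. Beyond textbook facts on del Pezzo surfaces and finite fields, its only input is Hasse's bound for elliptic curves.

To find rational curves, we substitute polynomials in one variable for the coordinates, so that the equation of the surface drops to degree one in that variable. The coefficients of these polynomials involve indeterminates, which makes the size of the field irrelevant. In characteristic two we always obtain a curve. In odd characteristic we obtain one unless every rational point lies over a hyperflex of the branch quartic, and this condition is restrictive enough to single out $X_1$, $X_2$ and $X_3$.

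Several of the ideas come from earlier work, although we prove everything that we take from it. Theorem~\ref{thm:criterion} is a form of~\cite[Theorem~3.2]{STVA}. Like that result, it rests on Manin's curve, here in the explicit description of~\cite[\S4]{FvLx}, and on singular anticanonical curves in characteristic two. Gao~\cite{G} recently treated points lying on four exceptional curves, over infinite fields of characteristic not two; the substitution in Proposition~\ref{prop:unram} amounts to his twisted double cover, with a generic twist. The conics in Proposition~\ref{prop:bitangent} form the pencil used by Shramov~\cite{Sh} for points of the ramification curve. For finite fields, both authors appeal to Theorem~\ref{thm:main} or to its completion in~\cite{FvL}. To our knowledge, Propositions~\ref{prop:two} and~\ref{prop:class} are new.

Section~\ref{sec:geo} collects normal forms and a lemma on quartic polynomials. Section~\ref{sec:uni} constructs the rational curves, over any perfect field. Section~\ref{sec:fin} determines the remaining surfaces over finite fields and proves Theorem~\ref{thm:main}.

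\section{Equations of del Pezzo surfaces of degree two} \label{sec:geo}

Throughout, $X$ is a del Pezzo surface of degree two over a field $k$. We use the following classical facts; see \cite[Theorem~III.3.5]{K96} and \cite[Chapter~IV]{M}. The surface $X$ is a smooth hypersurface
\begin{equation} \label{eq:X}
w^2 + f(x,y,z)\,w = g(x,y,z)
\end{equation}
in $\bP(1,1,1,2)$, where $f$ and $g$ are forms of degrees two and four, and linear forms in $x,y,z$ cut out anticanonical divisors. Over any algebraically closed extension of $k$, the surface has exactly $56$ \emph{exceptional curves}, that is, smooth rational curves of anticanonical degree one. In particular, all of them are defined over $\kbar$. A curve on $X$ that projects isomorphically onto a line in $\bP^2$ is exceptional.

A point of $X$ is \emph{ramified} if $2w+f$ vanishes there. In characteristic different from two we can also write $X$ as $w^2=F(x,y,z)$. The ramified points then correspond bijectively to the points of the \emph{branch curve} $B \colon F=0$, a smooth plane quartic. A point of $B$ is a \emph{hyperflex} if its tangent line meets $B$ in no other geometric point.

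\subsection{Sections and normal forms}

\begin{lemma} \label{lem:reduced}
For every equation~\eqref{eq:X} of $X$, the curves cut out on $X$ by $w=0$ and by $y=0$ are geometrically reduced.
\end{lemma}

\begin{proof}
Otherwise the equation can be written over $\kbar$ as $UV+M^2N=0$, where $U$ is $w$ or $y$, and $V$ and $M$ are weighted forms of positive degree. The forms $U,V,M$ have a common zero in $\bP(1,1,1,2)$, and this is a singular point of $X$.
\end{proof}

\begin{lemma} \label{lem:normal}
Let $P \in X(k)$. By changing $x,y,z$ linearly and adding a quadratic form to $w$, we can arrange that $P=[1,0,0,0]$ and that
\begin{enumerate}
\item $f(1,0,0) \neq 0$ and $g = xg_3+g_4$, if $P$ is unramified;
\item $f(1,0,0) = 0$ and $g = x^3y+x^2g_2+xg_3+g_4$, if $P$ is ramified.
\end{enumerate}
Here $g_i$ denotes a form of degree $i$ in $y,z$.
\end{lemma}

\begin{proof}
Move $P$ to $[1,0,0,0]$, so that $g=x^3g_1+x^2g_2+xg_3+g_4$, and put $e=f(1,0,0)$. If $P$ is unramified, then $e \neq 0$. The substitution $w \mapsto w+xg_1/e$ removes $g_1$, after which $w \mapsto w+g_2/e$ removes the new $g_2$. If $P$ is ramified, then $e=0$. Smoothness at $P$ forces $g_1 \neq 0$, and we take $g_1$ as the coordinate $y$.
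\end{proof}

\subsection{Fermat's method}
For a polynomial $\Phi(z)=\Phi_4z^4+\dots+\Phi_0$, set
\[
\Delta(\Phi)=\Phi_3^3-4\Phi_4\Phi_3\Phi_2+8\Phi_4^2\Phi_1 .
\]
The next lemma is Fermat's way of making a quartic polynomial a square.

\begin{lemma} \label{lem:fermat}
Let $\Phi$ be a quartic polynomial over a field $K$ of characteristic not two. If $\Phi_4$ is a non-zero square and $\Delta(\Phi) \neq 0$, then $\Phi(z)$ is a square in $K$ for some $z \in K$.
\end{lemma}

\begin{proof}
Completing the square gives $\Phi=\Phi_4(z^2+\alpha z+\beta)^2+\gamma z+\delta$, where $\gamma=\Delta(\Phi)/(8\Phi_4^2)$. Take $z=-\delta/\gamma$.
\end{proof}

\section{Unirationality} \label{sec:uni}

In this section the field $k$ is perfect, and $s$ and $t$ are independent indeterminates.

\begin{definition}
A \emph{non-constant point} of $X$ is an element of $X(K) \setminus X(k)$, where $K=k(t_1,\dots,t_n)$ is a purely transcendental extension of $k$.
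\end{definition}

We first show that one such point suffices, and then give three ways of finding one.

\begin{theorem} \label{thm:criterion}
If $X$ has a non-constant point, then $X$ is unirational.
\end{theorem}

\begin{proof}
Let $P \in X(K)$ be non-constant. As $K \cap \kbar=k$, the point $P$ is not defined over $\kbar$. Possibly after replacing $K$ by a larger purely transcendental extension of $k$, we shall find a reduced curve $C \subset X_{\Kbar}$, singular at $P$, each of whose components is either exceptional or the image of a morphism $\bP^1_K \to X_K$.

This is enough. The singular points of a reduced curve defined over $\kbar$ are defined over $\kbar$, so some component $C'$ of $C$ is not defined over $\kbar$. Thus $C'$ is not exceptional, and its parametrization defines a rational map $\bA^n \times \bP^1 \dashrightarrow X$ over $k$. If the image lay in a curve $D \subset X$, then $C'$ would be a component of $D_{\Kbar}$, and would be defined over $\kbar$. Hence the map is dominant.

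To construct $C$, apply Lemma~\ref{lem:normal} to $X_K$ and $P$. If $P$ is unramified, let $C$ be the section $w=0$. This is the plane curve $xg_3+g_4=0$, which is singular at $P$ and is reduced by Lemma~\ref{lem:reduced}. Its components are the lines given by the common linear factors of $g_3$ and $g_4$, which are exceptional curves, and, if $g_3 \neq 0$, the rational curve $x=-g_4/g_3$.

If $P$ is ramified, then the characteristic is two, because a smooth plane quartic has no non-constant points. Let $C$ be the section $y=0$. It has an equation
\[
w^2+z\,\ell(x,z)\,w=z^2Q(x,z)
\]
with $\ell$ linear and $Q$ quadratic, so it is singular at $P$, and it is reduced by Lemma~\ref{lem:reduced}. If $C$ is reducible, then its components are exceptional. Otherwise $C$ is the image of the smooth conic $v^2+\ell v=Q$ under $w=zv$. Intersecting this conic with a line $\alpha x+\beta z=0$ on which $\ell$ vanishes gives a point over $K^{1/2}=k(t_1^{1/2},\dots,t_n^{1/2})$, and over this field the conic is isomorphic to $\bP^1$.
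\end{proof}

\begin{proposition} \label{prop:unram}
If the characteristic of $k$ is not two and $X$ has an unramified $k$-point, then $X$ is unirational.
\end{proposition}

\begin{proof}
Use the normal form of Lemma~\ref{lem:normal}(1). If $g_3 \neq 0$, then the curve $w=0$, $x=-g_4/g_3$ provides a non-constant point, and Theorem~\ref{thm:criterion} applies. Suppose that $g_3=0$. Completing the square in $f$ and rescaling $w$, we bring the equation to the form
\[
w^2+\bigl(x^2+h(y,z)\bigr)w=g_4(y,z).
\]
By Lemma~\ref{lem:reduced}, the polynomial $r(t)=g_4(t,1)$ is separable of degree at least three. Consider the quartic
\[
G(z)=g_4(1+tz,z)=r(t)z^4+r'(t)z^3+\cdots
\]
over $k[t]$. Since $\Delta(G) \equiv (r')^3 \pmod r$, we have $\Delta(G) \neq 0$.

Put $\mu=r(t)s^2$, and substitute $y=1+tz$ and $w=1/\mu$. The equation of $X$ becomes
\[
x^2=\Phi(z), \qquad \text{where} \quad \Phi(z)=\mu\, G(z)-h(1+tz,z)-1/\mu .
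\]
Here $\Phi_4=(r(t)s)^2$. Moreover $\Delta(\Phi) \neq 0$, because it is a polynomial in $\mu$ over $k(t)$ with leading term $\Delta(G)\mu^3$. Lemma~\ref{lem:fermat} gives a point of $X$ over $k(s,t)$. At this point $w/(y-tz)^2=1/\mu \notin k(t)$, so the point is non-constant, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proposition} \label{prop:bitangent}
If the characteristic of $k$ is not two and some line is tangent to $B$ at two distinct $k$-points, then $X$ is unirational.
\end{proposition}

\begin{proof}
Place the two points at $[1,0,0]$ and $[0,0,1]$, so that $F(x,0,z)=ax^2z^2$. Since $B$ is smooth, $a$ is non-zero and the monomials $x^3y$ and $yz^3$ both occur in $F$. Rescale $y$ so that $x^3y$ has coefficient one, and add multiples of $y$ to $x$ and $z$ to remove $xyz^2$ and $x^2yz$. In the chart $y=1$, the surface is now
\[
w^2=(x+az^2+b)\,x^2+(cz+d)\,x+h_3z^3+h_2z^2+h_1z+h_0, \qquad ah_3 \neq 0 .
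\]
On the conic $x=\lambda-b-az^2$, the right-hand side is a quartic $\Phi(z)$ with
\[
\Phi_4=a^2\lambda, \quad \Phi_3=h_3-ac, \quad \Phi_2=-2a\lambda(\lambda-b)+h_2-ad, \quad \Phi_1=c(\lambda-b)+h_1 .
\]
The coefficient of $\lambda^3$ in $\Delta(\Phi)$ is $8a^3(h_3-ac)+8a^4c=8a^3h_3 \neq 0$. For $\lambda=s^2$, Lemma~\ref{lem:fermat} therefore gives a point of $X$ over $k(s)$. It satisfies $x+az^2+b=s^2$, so it is non-constant, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proposition} \label{prop:two}
If the characteristic of $k$ is two and the conic $f=0$ is a pair of distinct conjugate lines, then $X$ is unirational.
\end{proposition}

\begin{proof}
The point of $X$ above the intersection of the two lines is ramified, and it is rational because $k$ is perfect. In the coordinates of Lemma~\ref{lem:normal}(2), $f$ is an irreducible form in $y$ and $z$. Rescale $z$ so that $z^2$ has coefficient one in $f$, add a multiple of $xz$ to $w$ to remove $x^2z^2$ from $g$, set $y=1$, and replace $x$ by $x+g_2(1,z)$. The surface is then given by $\Phi=0$, where
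\[
\Phi=w^2+(z^2+f_1z+f_0)\,w+x^3+(a_3z^3+a_2z^2+a_1z+a_0)\,x+b(z), \qquad \deg b \leq 4 .
\]
Put $\mu=t^{-1}+a_3t^{-2}$ and substitute
\[
x=t^2z^2+\mu z+\lambda, \qquad w=t^3z^3+sz^2+\gamma z+\delta ,
\]
with $\lambda,\gamma,\delta$ to be determined. The terms in $z^6$ cancel, and the coefficient of $z^5$ is $t^3+t^4\mu+a_3t^2=0$. Writing $*$ for unspecified elements of $k(t)$, the next coefficients are
\begin{align*}
\Phi_4 &= t^4\lambda+s^2+s+*, \\
\Phi_3 &= \gamma+a_3\lambda+f_1s+*, \\
\Phi_2 &= \delta+\gamma^2+t^2\lambda^2+f_1\gamma+(\mu^2+a_2)\lambda+f_0s+*, \\
\Phi_1 &= f_1\delta+\mu\lambda^2+f_0\gamma+a_1\lambda+* .
\end{align*}
The equations $\Phi_4=\Phi_3=\Phi_2=0$ determine $\lambda,\gamma,\delta \in k(t)[s]$ in turn, and $\lambda$ has degree two in $s$. Up to terms of degree at most two in $s$, we find
\[
\gamma^2 \equiv a_3^2\lambda^2, \qquad \delta \equiv (t^2+a_3^2)\lambda^2, \qquad \Phi_1 \equiv \bigl(f_1(t^2+a_3^2)+\mu\bigr)\lambda^2 .
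\]
The last coefficient is a Laurent polynomial in $t$ in which $t^{-1}$ occurs, so $\Phi_1 \neq 0$. Solving $\Phi_1z+\Phi_0=0$ gives a point of $X$ over $k(s,t)$. It satisfies $x+t^2z^2+\mu z=\lambda \notin k(t)$, so it is non-constant, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Unirationality over finite fields} \label{sec:fin}

From now on $k=\bF_q$, of characteristic $p$. Recall that $\sum_{x \in k}x^i$ equals $-1$ if $i$ is a positive multiple of $q-1$, and vanishes for all other $i \geq 0$. We start with a well-known weighted version of the Chevalley--Warning theorem.

\begin{lemma} \label{lem:count}
We have $\#X(k) \equiv 1 \pmod p$.
\end{lemma}

\begin{proof}
The polynomial $G=w^2+fw-g$ has $1+(q-1)\#X(k)$ zeros in $k^4$, and modulo $p$ this number is $-\sum_{k^4}G^{q-1}$. A monomial with non-zero sum over $k^4$ has weighted degree at least $5(q-1)$. As $G^{q-1}$ has weighted degree $4(q-1)$, its sum vanishes.
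\end{proof}

The next proposition accounts for the three surfaces in Theorem~\ref{thm:main}. It uses Hasse's theorem that an elliptic curve over $\bF_q$ has at least $(\sqrt q-1)^2$ rational points~\cite[Theorem~V.1.1]{Si}.

\begin{proposition} \label{prop:class}
Let $q$ be odd. If every $k$-point of $X$ lies over a hyperflex of $B$, then $X$ is isomorphic to $X_1$, $X_2$ or $X_3$.
\end{proposition}

\begin{proof}
Write $X$ as $w^2=F$ and put $S=B(k)$. By hypothesis, every non-zero value of $F$ on $k^3$ is a non-square, and the tangent line at a point of $S$ contains no other point of $B$. Lemma~\ref{lem:count} gives $\#S \equiv 1 \pmod p$, so $S$ is not empty. Place a point of $S$ at $[1,0,0]$, with tangent line $y=0$. After rescaling $y$,
\[
F_z(x):=F(x,1,z)=x^3+a(z)x^2+b(z)x+c(z), \qquad \deg a \leq 1, \quad \deg b \leq 2, \quad \deg c=4 .
\]
Let $z \in k$. A repeated root of $F_z$ would lie in $k$, and would give a second point of $S$ whose tangent line passes through $[1,0,0]$. Hence $w^2=F_z(x)$ is an elliptic curve. Its affine $k$-points all have $w=0$, so it has at most four $k$-points. By Hasse's theorem, $q \leq 9$. Moreover, if $q$ is $7$ or $9$, then $F_z$ has at least two roots in $k$, and therefore three.

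\subsubsection*{The fields with five and seven elements}
Replacing $x$ by $x-a(z)/3$, we may assume that $a=0$. We show that $c$ is constant on $k$, which is absurd since $\deg c=4<q$.

For $q=5$, the values of $F_z$ lie in $\{0,2,-2\}$, and $F_z(x)+F_z(-x)=2F_z(0)$. If $F_z(0)=\pm2$, this forces $F_z(x)=F_z(0)$ for all five values of $x$, which is impossible for a cubic. Thus $c(z)=0$.

For $q=7$, the function $F_z^3$ vanishes three times and equals $-1$ four times. The coefficient of $x^6$ in $F_z^3$ is $3c(z)$, so summing over $x \in k$ gives $3c(z)=4$.

\subsubsection*{The field with nine elements}
The function $F_z^4$ vanishes three times and equals $-1$ six times, so its sum over $k$ is zero. The coefficient of $x^8$ in $F_z^4=F_z^3 \cdot F_z$ is $a(z)^4$, whence $a=0$. Now $F_z$ is an additive function plus a constant, and has exactly three zeros. Its values therefore form a subgroup $\{0,\pm\nu\}$ of $k$, with $\nu$ a non-square. Thus $F_z^3=\nu^2F_z$ on $k$. Reducing by $x^9=x$ and comparing coefficients of $x$ gives $b(z)=\nu^{-2}$, so $b(z)^2=-1$. This holds for nine values of $z$, so $b$ is constant, and $\nu$ can be chosen independently of $z$.

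The form $H=F/\nu$ consequently satisfies $H(x,1,z)^3=H(x,1,z)$ for all $x,z \in k$. Reducing by $x^9=x$ and $z^9=z$ and comparing coefficients, we get
\[
H=(\alpha x^3y+\alpha^3xy^3)+(\beta z^3y+\beta^3zy^3)+\gamma y^4+\delta z^4, \qquad \alpha,\beta \in \bF_9, \quad \gamma,\delta \in \bF_3 .
\]
This is a Hermitian form for $\bF_9/\bF_3$, non-degenerate because $\alpha\delta \neq 0$. In an orthonormal basis it becomes $x^4+y^4+z^4$. As $\nu^{-1}w^2=H$, we conclude that $X \cong X_3$.

\subsubsection*{The field with three elements}
Suppose that three points of $S$ lie on a line. The line is transverse to $B$ at each of them, so it meets $B$ in a fourth $k$-point, and all of its $k$-points belong to $S$. Then $S$ has no further point, as the tangent line there would contain one of these four. If instead no three points of $S$ are collinear, then $\#S \leq 4$, because one of the four $k$-lines through a point of $S$ is the tangent line. In this case $\#S$ is $1$ or $4$. So, in suitable new coordinates, $S$ is the zero set in $\bP^2(k)$ of
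\[
Q=x^2, \qquad Q=x^2+y^2, \qquad \text{or} \qquad Q=x^2+y^2+z^2 .
\]

Away from $S$ we have $F=-1$ and $Q^2=1$, so $F+Q^2$ vanishes on $k^3$. Reducing by $x^3=x$, $y^3=y$, $z^3=z$ shows that the quartic forms with this property are spanned by $y^3z-yz^3$, $z^3x-zx^3$ and $x^3y-xy^3$. Hence there is a vector $v \in k^3$ such that
\[
F=-Q^2+\det\begin{pmatrix} v_1&v_2&v_3 \\ x^3&y^3&z^3 \\ x&y&z \end{pmatrix}.
\]
At a vector $P \in k^3$ representing a point of $S$, the differential of $F$ is $u \mapsto \det(v,P,u)$. Since $B$ is smooth, $v$ represents a point outside $S$, and the tangent line at $P$ is the line joining $P$ to $v$. In particular, $v$ lies on no line joining two points of $S$. This excludes $Q=x^2+y^2+z^2$: two coordinates of $v$ agree up to sign, and each of the lines $x=\pm y$, $y=\pm z$, $z=\pm x$ contains two of the points $[1,\pm1,\pm1]$.

In the other two cases, pass to the basis $v$, $v'$, $(0,0,1)$, where $v'=(0,1,0)$ if $Q=x^2$, and $v'=(-v_2,v_1,0)$ if $Q=x^2+y^2$. This preserves $Q^2$ and turns the determinant into $\pm(y^3z-yz^3)$. After a change of sign of $z$ if necessary, $X$ is the surface $-w^2=Q^2+y^3z-yz^3$, which is $X_2$ or $X_1$.
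\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that a smooth conic over a finite field is isomorphic to $\bP^1$.

Let $q$ be even. If $f=0$ is a pair of distinct conjugate lines, then Proposition~\ref{prop:two} applies. Otherwise the zero locus of $f$ contains a line or a smooth conic defined over $k$, and so has a non-constant point over $k(t)$. This point lifts to $X$ over $k(t^{1/2})$ by taking $w=\sqrt g$, and Theorem~\ref{thm:criterion} applies.

Let $q$ be odd, and suppose that $X$ is not unirational. By Proposition~\ref{prop:unram}, every $k$-point of $X$ lies over a point $P \in B(k)$. Choose coordinates in which $P=[1,0,0]$ has tangent line $y=0$, so that $F(x,0,z)=z^2Q(x,z)$ for a non-zero quadratic form $Q$. If $Q$ had distinct roots, the smooth conic $v^2=Q(x,z)$ would provide a non-constant point $[x,0,z,zv]$, contrary to Theorem~\ref{thm:criterion}. Thus $Q$ has a double root. This root is rational, and by Proposition~\ref{prop:bitangent} it must be $P$ itself. Hence $P$ is a hyperflex, and Proposition~\ref{prop:class} shows that $X$ is isomorphic to $X_1$, $X_2$ or $X_3$.
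\end{proof}

\end{document}
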